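\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sq}[1]{\mathbf{#1}}

\title{Shortest $k$-radius sequences over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-radius sequence} is a sequence in which any two symbols of
the alphabet appear somewhere at most $k$ positions apart. Let $f_k(n)$
be the least length of such a sequence over $n$ symbols, and write
$n-1=2kr-s$ with $0\leq s<2k$. We prove that (1) there is an absolute
constant $C$ such that $f_k(n)=nr+\max(0,k-s)$ for all $k\geq1$ and all
$n\geq(2k)^C$. Thus the lower bound of Jaromczyk and Lonc is exact as soon
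as $n$ exceeds a fixed power of $k$. We also prove that (2) this formula
fails whenever $s=0$ and $4k+1\leq n\leq k^2+1$. Hence the threshold for
the formula grows polynomially in $k$, and at least quadratically.

\medskip\noindent
\emph{Key words:} $k$-radius sequences, Euler tours, graph decompositions
\end{abstract}

\section{Introduction}

Let $k$ and $n$ be positive integers with $k<n$. A sequence
$x_1,x_2,\ldots,x_m$ over an $n$-element alphabet is a \emph{$k$-radius
sequence} if each pair of distinct symbols equals $\{x_i,x_j\}$ for some
$i,j$ with $|i-j|\leq k$. The least possible length is denoted by
$f_k(n)$. For instance, $0,1,2,3,4,0,1$ shows that $f_2(5)\leq7$.

Jaromczyk and Lonc \cite{JL} introduced these sequences as schedules for
a first-in-first-out cache of size $k+1$ in which all pairs of $n$
objects have to meet. Throughout the paper we write
\[
r=\left\lceil\frac{n-1}{2k}\right\rceil,\qquad s=2kr-(n-1).
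\]
In this notation, the lower bound of \cite{JL} reads
\begin{equation}\label{lower}
f_k(n)\geq nr+\max(0,k-s).
\end{equation}

For $k=1$, equality holds by a result of Ghosh \cite{G}. Blackburn and
McKee \cite{BM} proved that $f_k(n)\sim\frac{1}{2k}n^2$ for many values of
$k$, and Blackburn \cite{Bl} proved it for every fixed $k$. Jaromczyk,
Lonc and Truszczy\'nski \cite{JLT} obtained
$f_k(n)=\frac{1}{2k}n^2+O(n^{1+\varepsilon})$ for fixed $k$. D\k{e}bski,
Lonc and Rz\k{a}\.zewski \cite{DLR} reduced the error term to
$O(n\log n)$, which to our knowledge is the best estimate so far for
general fixed $k$. Radii growing with $n$ are treated asymptotically in
\cite{JLT} and by D\k{e}bski and Lonc \cite{DL}. Optimal sequences have
been constructed for special parameters, in particular for $k=2$, in
\cite{CLTZ,JLT} and by Bondy, Lonc and Rz\k{a}\.zewski \cite{BLR}. More
recently, Glock, Parczyk, Rathke and Szab\'o \cite{GPRS} found extra-tight
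Euler tours in large complete hypergraphs, subject to a divisibility
condition. In the case of graphs these are cyclic $2$-radius sequences
that cover each pair exactly once; see also \cite{PRS}.

We determine $f_k(n)$ for every $k$ and all large $n$. More precisely,
there is an absolute constant $C$ such that
\[
f_k(n)=nr+\max(0,k-s)\qquad\text{whenever } n\geq(2k)^C
\]
(Theorem \ref{main}). Since the threshold is polynomial, the formula also
holds for $k=\lfloor\log^d n\rfloor$, and for $k=\lfloor n^\alpha\rfloor$
with $\alpha<1/C$, when $n$ is large. In the other direction, we show that
(\ref{lower}) is strict if $n\equiv1\pmod{2k}$ and $4k+1\leq n\leq k^2+1$
(Theorem \ref{small}). Together with the computations for $k=2,3$ reported
in \cite{JLT}, this proves the conjecture of \cite{JLT} that
(\ref{lower}) is not tight for $n=4k+1$, $k\geq2$.

Our construction starts, as in \cite{JLT}, by covering most pairs with
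complete multipartite graphs. The remaining pairs are handled by
absorption, a method used for decompositions and Euler tours in
\cite{BKLO,GJKO,GPRS}. Our absorbers have polynomial size because
interchanging two consecutive terms affects only four pairs. We also use
standard product and difference constructions of design theory.

\section{Basic constructions}

In this section we restate the problem in terms of graphs and build the
short sequences that will be used for local changes. Constants in
$O(\cdot)$ are absolute. A quantity is \emph{polynomial} if it is at most
$(2k)^{O(1)}$.

Graphs may have multiple edges but no loops. We add and subtract them by
adding and subtracting multiplicities. In a \emph{signed graph} $E$
multiplicities may be negative, and $\|E\|$ is the sum of their absolute
values. We write $K_v(m)$ for the complete $v$-partite graph with parts of
size $m$, $K_A$ for the complete graph on $A$, and $K_{A,B}$ for the
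complete bipartite graph between $A$ and $B$.

In all sequences that we construct, any $k+1$ consecutive terms are
distinct. The graph $G(\sq x)$ of a sequence $\sq x$ has one edge $x_ix_j$
for each pair of positions $i<j\leq i+k$. A \emph{tour} is a cyclic
sequence of length at least $2k+1$; its graph is defined in the same way,
with cyclic distances. A sequence or tour is \emph{simple} if its graph
has no multiple edges. A graph is \emph{decomposable} if it is a sum of
graphs of tours.

A \emph{segment} is a run of consecutive terms, and a \emph{window} is a
segment of length $2k$. The terms of a window of a simple tour are
distinct, since two equal terms would both be joined to a term between
them. Two sequences have the \emph{same ends} if their first $k$ terms
agree and their last $k$ terms agree.

\begin{remark}\label{r1}
The graph $K_{2k+2}$ minus any perfect matching, that is, $K_{k+1}(2)$, is
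the graph of a tour: put matched vertices in opposite positions.
\end{remark}

\begin{remark}\label{r2}
If $\sq g$ and $\sq g'$ have the same ends, then replacing a segment
$\sq g$ of a tour by $\sq g'$ adds $G(\sq g')-G(\sq g)$ to its graph.
\end{remark}

We shall use four known results.
\begin{description}
\item[(D)] There is an absolute integer constant $c\geq2$ such that, for
$v\geq2$ and $m\geq v^c$, the graph $K_v(m)$ splits into $m^2$ copies of
$K_v$, of which $m$ are vertex-disjoint. Indeed, $v-1$ mutually orthogonal
Latin squares of order $m$ give such a decomposition, and for large $m$
there are at least $m^{1/17}-2$ such squares (Wilson \cite{W}, improving
on Chowla, Erd\H{o}s and Straus).
\item[(F)] A regular simple graph of even order $m$ and degree at least
$6m/7$ splits into perfect matchings (Chetwynd and Hilton \cite{CH}).
\item[(H)] A graph with $ab$ vertices and maximum degree less than $b$ has
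a partition into $b$ independent sets of size $a$ (Hajnal and Szemer\'edi
\cite{HS}).
\item[(L)] Consider finitely many events determined by independent random
variables. Suppose that, for each event, the probabilities of all events
sharing a variable with it (itself included) sum to at most $1/4$. Then
with positive probability none occurs. This is the Lov\'asz Local Lemma
\cite{AS} with weights equal to twice the probabilities.
\end{description}

\begin{lem}\label{pack}
Let $v\geq2$.
\begin{enumerate}
\item[(a)] If $m\geq v^c$ and $j\geq1$, then $K_{v^j}(m)$ splits into
copies of $K_v$.
\item[(b)] If $N\geq v^{2c}$, then $K_N$ contains edge-disjoint copies of
$K_v$ covering all but at most $2v\sqrt N$ edges at each vertex. Moreover,
the vertices split into classes of size at least $\sqrt N-1$ such that no
edge inside a class is covered.
\end{enumerate}
\end{lem}
\begin{proof}
The graph $K_{v^j}(m)$ is the sum of $K_v(v^{j-1}m)$ and $v$ copies of
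$K_{v^{j-1}}(m)$, so (a) follows from (D) by induction.

For (b), choose $j$ with $v^j\leq\sqrt N<v^{j+1}$ and apply (a) with
$m=\lceil N/v^j\rceil\geq\sqrt N$. Delete the fewer than $v^j$ surplus
vertices, at most one from each part, and discard the cliques containing
them. Each remaining vertex loses at most $v\sqrt N$ edges in this way,
and it has at most $m-1\leq v\sqrt N$ other vertices in its part. The
parts are the classes.
\end{proof}

The next lemma realizes a degree-preserving change by interchanging
consecutive terms. Symbols already under consideration are called
\emph{old}, and all others \emph{new}. A star stands for a new symbol used
in one position only, and $*^j$ for $j$ such symbols.

\begin{lem}\label{switch}
Let $E\neq0$ be a signed graph with all degrees equal to $0$ and all
multiplicities at least $-1$. There are sequences $\sq h,\sq h'$ with the
same ends and of length at most $12k\|E\|$ such that
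\begin{enumerate}
\item[(i)] $G(\sq h')-G(\sq h)=E$;
\item[(ii)] $\sq h$ is simple and begins with $2k$ stars;
\item[(iii)] the old symbols in $\sq h$ are the ends of edges of $E$, and
two of them are adjacent in $G(\sq h)$ only if they form a negative edge
of $E$.
\end{enumerate}
\end{lem}
\begin{proof}
As all degrees are $0$, the edges of $E$, counted with multiplicities,
split into closed trails with alternating signs. Let
$v_0v_1\ldots v_{2t-1}$ be one of them, where $v_iv_{i+1}$ has sign
$(-1)^i$ and indices are taken modulo $2t$. Clearly $t\geq2$. Take new
symbols $z_0,\ldots,z_{2t-1}$ and consider the alternating $4$-cycles
\[
\begin{array}{lll}
v_iv_{i+1}z_{i+1}z_i, & 0\leq i<2t, &
\text{in which $v_iv_{i+1}$ has sign $(-1)^i$,}\\
z_0z_{2j-1}z_{2j}z_{2j+1}, & 1\leq j<t, &
\text{in which $z_0z_{2j-1}$ is negative.}
\end{array}
\]
Every side with a new end occurs once with each sign, so these cycles sum
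to the trail. Mark their diagonals $v_iz_{i+1}$ and $z_{2j-1}z_{2j+1}$.
Doing this for all trails, we write $E$ as a sum of at most
$\frac32\|E\|$ alternating $4$-cycles whose negative sides and marked
diagonals are all distinct.

Write each cycle as $ay+xb-ax-yb$, where $xy$ is the marked diagonal, and
assign to it the sequence
\[
*^{2k}\ a\ *^{k-1}\ x\ y\ *^{k-1}\ b\ *^{2k}.
\]
Its edges not involving stars are $ax$, $xy$ and $yb$. Interchanging $x$
and $y$ replaces $ax,yb$ by $ay,xb$ and changes no other edge. Let $\sq h$
be the concatenation of these sequences, and obtain $\sq h'$ by making
all the interchanges.
\end{proof}

A \emph{gadget} is a simple sequence $\sq g$ with two disjoint sets
$R_1,R_2$ of its symbols, each independent in $G(\sq g)$. Their elements
are the \emph{roots}. Unless stated otherwise, $R_2$ is empty. Our first
gadget, the \emph{junction}, merges two tours.

\begin{lem}\label{junction}
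Let $\sq s$ be a sequence of $2k$ distinct symbols. There is a gadget
$\sq g$ of length $O(k^3)$, whose roots are these symbols, with the
following property. If $\sq g$ is a segment of one tour and $\sq s$ is a
segment of another, then the sum of their graphs is the graph of a single
tour. This tour retains all their segments that overlap neither $\sq g$
nor $\sq s$.
\end{lem}
\begin{proof}
For sequences $\sq x,\sq y$ of length $2k$, let $H(\sq x,\sq y)$ consist
of the edges $x_iy_j$ with $i\leq k<j\leq i+k$. Let $\sq t$ be a sequence
of $2k$ new symbols, and apply Lemma \ref{switch} to
\[
E=H(\sq s,\sq s)+H(\sq t,\sq t)-H(\sq s,\sq t)-H(\sq t,\sq s).
\]
By (ii) and (iii), $\sq g=\sq t\sq h$ is a gadget. Cut the two tours in
the middle of $\sq s$ and of $\sq t$, and join them crosswise. This gives
one tour and adds $-E$ to the total graph. Replacing $\sq h$ by $\sq h'$
adds $E$.
\end{proof}

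Our second gadget, the \emph{absorber}, adds a given graph to a tour.

\begin{lem}\label{absorber}
Let $A$ and $Z$ be disjoint sets, and let $D$ be a graph on $A\cup Z$ whose
degrees are positive multiples of $2k$. Let $\sq s_1,\ldots,\sq s_t$,
$t\geq0$, be sequences, each consisting of distinct symbols, such that
\begin{enumerate}
\item[(a)] $D-\sum_iG(\sq s_i)$ has no negative edges and no edges at $Z$;
\item[(b)] the first $k$ and the last $k$ terms of each $\sq s_i$ are in
$A$;
\item[(c)] each $v\in A$ occurs in at most $\deg_D(v)/2k$ of them.
\end{enumerate}
Then there are a gadget $\sq g$ with $R_1=A$, containing no symbol of $Z$,
and a sequence $\sq g'$ with the same ends, such that
$G(\sq g')=G(\sq g)+D$ and every $\sq s_i$ is a segment of $\sq g'$. Both
have length $O(k^2\|D\|)$.
\end{lem}
\begin{proof}
Add one-term sequences to the list until equality holds in (c) for every
$v$. Let $\sq b$ be the concatenation of the sequences $*^k\,\sq s_i\,*^k$,
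and let $\sq a$ consist of the stars of $\sq b$ alone. Put
$E=D+G(\sq a)-G(\sq b)$.

Each star has the same degree in $G(\sq a)$ and $G(\sq b)$, and each
$v\in A$ has degree $\deg_D(v)$ in $G(\sq b)$. By (a) and (b), $E$ has no
edges at $Z$. So all degrees of $E$ are $0$. By (a), each negative edge of
$E$ joins a star to $A$, and its multiplicity is $-1$. Also, $\sq b$ has
length at most $3\|D\|$, so $\|E\|=O(k\|D\|)$. Apply Lemma \ref{switch},
regarding all symbols of $\sq b$ as old, and take $\sq g=\sq a\sq h$ and
$\sq g'=\sq b\sq h'$.
\end{proof}

In particular, the lemma applies to $D=K_{P,P'}$, where $|P|=|P'|=2k$,
with $Z=\emptyset$ and $t=0$. In this case $\sq g'$ is itself a gadget,
with $R_1=P$ and $R_2=P'$. We call it the \emph{eraser}, since replacing
it by $\sq g$ removes $K_{P,P'}$. We need one more family of absorbers.

\begin{lem}\label{group}
Let $|Z|=\rho\leq2k$, and let $s\in\{0,\ldots,2k-1\}$ satisfy
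$\rho+s\equiv1\pmod{2k}$, where $\rho\geq1$. Let $A$ be a set of $2ka$
other symbols, where $20k^2\leq a\leq40k^2$. Let $X_A$ be an $s$-regular
graph on $A$, and let $Y$ be a graph on $Z$ that is either edgeless or
$2k$-regular. Then Lemma \ref{absorber} applies to
\[
D=K_A+K_{A,Z}+X_A+Y,
\]
and $\sq s_1$ may be any sequence of $2k$ distinct symbols of $A$.
\end{lem}
\begin{proof}
The degrees of $D$ are positive multiples of $2k$. For each of the at most
$2k^2$ edges $zz'$ of $Y$, take a sequence consisting of $k$ symbols of
$A$, then $z,z'$, then $k$ more symbols of $A$. Choose these subsets of $A$
disjoint from each other and from $\sq s_1$. Each $z$ is now joined to $0$
or $2k(2k-1)$ distinct symbols of $A$. So the symbols of $A$ not yet
joined to $z$ number $2kb$, where $b\geq a-2k\geq18k^2$.

Treat the elements $z\in Z$ in turn. At every stage each symbol of $A$
lies in at most $\rho+1$ sequences. Hence the pairs of $A$ used so far
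form a graph of maximum degree at most $2k(\rho+1)<b$. By (H), the $2kb$
symbols not yet joined to $z$ split into sets of size $2k$ containing no
used pair. Order each set and insert $z$ in its middle. The resulting
list satisfies (a) and (b). It satisfies (c) because
$\rho+1\leq a\leq\deg_D(v)/2k$ for $v\in A$.
\end{proof}

From now on, $L=O(k^8)$ is a fixed upper bound on the lengths of the
junction, the eraser, the absorber for $K_{P,P'}$ and the absorbers given
by Lemma \ref{group}.

\section{Main construction}

We now find complete multipartite graphs that decompose into few tours
containing many gadgets. We begin with a single gadget and no bound on
the number of tours.

\begin{lem}\label{plant}
There are polynomial integers $u\geq2k$ and $w$, with $2k\mid w$, such
that the following holds for every gadget $\sq g$ of length at most $L$.
The graph $K_u(w)$ decomposes into tours, one of which has a copy of
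$\sq g$ as a segment, with $R_1$ in one part and $R_2$ in another.
\end{lem}
\begin{proof}
Put $\ell=k+1$ and $L'=L+2k$. Let $u'$ be the least power of $\ell$ with
$u'\geq L'+14$, and let $w'$ be the least multiple of $2k$ exceeding
$2(L')^3+2\ell^c$. We regard $\Omega=\Z_{u'}\times\Z_{w'}$ as the vertex
set of $K_{u'}(w')$, with parts given by the first coordinate. This graph
is decomposable: apply Lemma \ref{pack}(a) to $K_{u'}(w'/2)$ with
$v=\ell$, double every vertex and use Remark \ref{r1}. Let $m$ be the
least power of $2$ exceeding $(u')^c+\ell^4|\Omega|^2$. We take $u=\ell u'$
and $w=mw'$.

\emph{Step 1: placing the gadget in $\Omega$.}
Appending $2k$ stars closes $\sq g$ into a simple tour of length at most
$L'$. Map its symbols into $\Omega$ as follows. The first coordinate is
$0$ on $R_1$ and $1$ on $R_2$, and takes distinct further values on the
other symbols. The second coordinates are distinct integers from
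$[1,(L')^3]$ whose nonzero differences are all distinct; they can be chosen
greedily. The differences remain distinct modulo $w'$.

It follows that the $|\Omega|$ translates of the tour are edge-disjoint.
Their union is a regular subgraph of $K_{u'}(w')$, of degree $2k$ times
the length of the tour. Its complement $R$ in $K_{u'}(w')$ is therefore
regular of degree $2kd$ for an integer $d$, and
$2kd\geq(u'-2)w'\geq\frac67|\Omega|$. By (F), $R$ splits into perfect
matchings $F_{g,h}$, where $1\leq g\leq d$ and $1\leq h\leq2k$.

\emph{Step 2: reduction to copies of $R$.}
Split the parts of $K_u(w)$ into $\ell$ rows of $u'$ parts each. By (D),
the graph $K_{u'}(mw')$ inside row $i$ splits into copies of
$K_{u'}(w')$, of which $m$ are vertex-disjoint. Denote the vertex sets of
these $m$ copies by $\Omega_{i,x}$, $x\in\F_m$, and identify each with
$\Omega$. All the other copies are decomposable. In every $\Omega_{i,x}$
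we use the translates from Step 1. It remains to decompose the edges
between different rows, together with a copy of $R$ in every
$\Omega_{i,x}$.

Fix distinct $\gamma_1,\ldots,\gamma_\ell\in\F_m$. Call
$\{(i,a+b\gamma_i):1\leq i\leq\ell\}$ a \emph{line} of slope $b$. Two
points $(i,x)$, $(j,x')$ with $i\neq j$ lie on exactly one line. So the
edges between rows split into copies of $K_\ell(|\Omega|)$, one for each
line. Each copy is decomposable by (D) and Remark \ref{r1}.

Choose $\phi_{g,i}\in\F_m$, for $1\leq g\leq d$ and $1\leq i\leq\ell$, so
that the elements
\begin{equation}\label{slopes}
\frac{\phi_{g,j}-\phi_{g,i}+\epsilon}{\gamma_j-\gamma_i}
\qquad(1\leq g\leq d,\ \ i<j,\ \ \epsilon\in\{0,1\})
\end{equation}
are all distinct. A random choice works with positive probability, because
any two of them coincide with probability at most $1/m$ and
$m>d^2\ell^4$. As $\F_m$ has characteristic $2$, for each $g$ the sets
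\[
\{(i,a+\phi_{g,i}+\epsilon):1\leq i\leq\ell,\ \epsilon\in\{0,1\}\},
\qquad a\in\F_m,
\]
form a partition of the points. On each such set take the graph
$K_\ell(2)$ whose parts are given by $i$. Split it into $2k$ perfect
matchings and colour them $(g,1),\ldots,(g,2k)$.

Let $J$ be the sum of all these graphs. It is decomposable, and every
point meets exactly one edge of each colour. The edges of $J$ have the
slopes (\ref{slopes}). Hence $J$ is simple and no line contains two of its
edges.

\emph{Step 3: exchanging $R$ for copies of $J$.}
Consider a line containing an edge of $J$. Let this edge have colour
$(g,h)$ and ends $(i,x)$, $(j,x')$. In each of the $\ell$ copies of
$\Omega$ on the line, pair the vertices according to $F_{g,h}$. By (D),
the graph $K_\ell(|\Omega|)$ of the line splits into copies of $K_\ell(2)$
whose parts are these pairs. We may assume that the vertex-disjoint copies
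provided by (D) are the diagonal ones: for every $vv'\in F_{g,h}$, one of
them consists of all $2\ell$ copies of $v$ and $v'$.

In this diagonal copy, add the edge $vv'$ inside $\Omega_{i,x}$ and inside
$\Omega_{j,x'}$. Remove the edge joining the copies of $v$ in these two
sets, and do the same for $v'$. The result is again $K_{2k+2}$ minus a
perfect matching, so it is the graph of a tour.

Do this for all $vv'$ and all such lines. Each $\Omega_{i,x}$ receives
every $F_{g,h}$ once, that is, a copy of $R$. The removed edges form one
copy of $J$ for each $v\in\Omega$, so they form a decomposable graph.
\end{proof}

Blowing up a decomposition creates many copies of each gadget. The next
lemma uses a Singer cycle to do this while only doubling the number of
tours. For a sequence $\sq b=b_1\ldots b_m$, write $\sq b\times\lambda$
for $(b_1,\lambda)\ldots(b_m,\lambda)$.

\begin{lem}\label{lift}
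Let $\sq b=b_1\ldots b_m$ be a simple tour, let $p>3m$ be a prime, and let
$\mu\in\F_p$. Replace each vertex $v$ of $G(\sq b)$ by $\{v\}\times\F_p$,
and each edge by a complete bipartite graph. The resulting graph
decomposes into two tours. One is $\sq b\times\mu$, and the other has
$\sq b\times\lambda$ as a segment for every $\lambda\neq\mu$.
\end{lem}
\begin{proof}
Let $\sigma$ be a linear map of $\F_p^2$ that permutes the nonzero vectors
in one cycle, such as multiplication by a generator of $\F_{p^2}^*$.
Choose linear forms $\varphi_j(a,b)=a+\gamma_jb$, $1\leq j\leq m$, so that
for $i\neq j$ the form $\varphi_i$ is proportional to neither $\varphi_j$
nor $\varphi_j\sigma$. This can be done one form at a time, since at most
$3m$ values of $\gamma_j$ are excluded at each step.

For $\xi\in\F_p^2$, let $\sq b(\xi)$ be the sequence with terms
$(b_j,\mu+\varphi_j(\xi))$. The two tours are $\sq b(0)$ and
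$\sq b(\xi)\sq b(\sigma\xi)\ldots\sq b(\sigma^{p^2-2}\xi)$, where
$\xi\neq0$. As $\xi$ runs over $\F_p^2$, each of the pairs
$(\varphi_i(\xi),\varphi_j(\xi))$ and
$(\varphi_i(\xi),\varphi_j(\sigma\xi))$ takes every value once. So each
edge of $G(\sq b)$ gives a complete bipartite graph, whether or not it
passes from the end of $\sq b$ to its beginning. Finally,
$\sq b((a,0))=\sq b\times(\mu+a)$.
\end{proof}

Put $w_0=u^cw$, and let $M$ be the number of edges of $K_u(w_0)$. Both
numbers are polynomial. We view the vertex set of $K_u(w_0p)$ as
$V(K_u(w_0))\times\F_p$. The vertices with a given second coordinate form
a \emph{layer}.

\begin{lem}\label{model}
Let two gadgets of length at most $L$ be given, and let $p>3M$ be a prime.
Then $K_u(w_0p)$ has a decomposition into at most $2M$ tours with the
following properties.
\begin{enumerate}
\item[(i)] Each tour has a distinguished window lying in one of the layers
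$1,\ldots,2M$, and different tours use different layers.
\item[(ii)] Fix one of the gadgets and an ordered pair of distinct parts.
There is a tour that has, in each of the other $p-2M$ layers, a copy of
the gadget as a segment, with $R_1$ and $R_2$ in the respective parts.
\end{enumerate}
\end{lem}
\begin{proof}
By (D), $K_u(w_0)$ splits into $u^{2c}\geq2u^2$ copies of $K_u(w)$. Assign
a different copy to each choice of a gadget and an ordered pair of parts.
Decompose all the copies by Lemma \ref{plant}, permuting the parts as
required. This gives at most $M$ tours, each of length at most $M$. Index
each tour that carries an assigned gadget so that the gadget is an
initial segment. Apply Lemma \ref{lift} to the $i$th tour with
$\mu=2i-1$, and take the windows of the two resulting tours in layers
$2i-1$ and $2i$.
\end{proof}

\section{The case of a large alphabet}

We first cover almost all pairs by edge-disjoint copies of $K_u(w_0p)$,
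called large cells. We then build much smaller cells out of edges borrowed
from the large ones, which give up these edges through their erasers. The
small cells carry the absorbers for the uncovered pairs and the junctions
that merge all the tours.

Choose primes $p_1$ and $p$, and define $Q$, $W$, $N$ and $\Lambda$, so
that
\begin{gather*}
7Mu\leq p_1\leq14Mu,\qquad Q=\frac{uw_0p_1}{2k},\qquad
10^4Q^7\leq p\leq2\cdot10^4Q^7,\\
W=\frac{w_0p}{2k},\qquad N=u^{2c}+144u^2W^4,\qquad \Lambda=NW.
\end{gather*}
All these integers are polynomial. Also, $M,u,w_0\leq Q$ and $W\geq p$.
Write $n=2k\nu+\rho$ with $1\leq\rho\leq2k$. Then $s=0$ if $\rho=1$, and
$s=2k+1-\rho$ otherwise. Until Theorem \ref{main} we assume that
\begin{equation}\label{large}
\nu\geq\Lambda^{2c}.
\end{equation}

Split the alphabet into a set $Z$ of size $\rho$ and $\nu$
\emph{clusters} of size $2k$. A \emph{link} is the complete bipartite
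graph between two clusters; we also treat it as an edge of the complete
graph on the clusters. A \emph{large cell} is a copy of $K_u(w_0p)$ whose
parts are unions of clusters, and a \emph{small cell} is such a copy of
$K_u(w_0p_1)$. Thus a large cell has $W$ clusters in each part, and a
small cell has $Q$ clusters in all. Every cell will be given a
\emph{port}, consisting of $2M$ clusters from each part.

Apply Lemma \ref{pack}(b) to the clusters, with $v=\Lambda$, and call the
resulting cliques \emph{blocks}. A cluster lies in at most $2\nu/\Lambda$
blocks. Split each class given by that lemma into \emph{groups} of between
$20k^2$ and $40k^2$ clusters.

Next, split each block into $N$ bundles of $W$ clusters, and apply Lemma
\ref{pack}(b) to the bundles, with $v=u$. Each resulting clique is a large
cell. No link inside a group lies in a large cell. The number of links at
a given cluster that lie in no large cell is at most
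\[
2\Lambda\sqrt\nu+\frac{2\nu}{\Lambda}(2u\sqrt N+1)W
\leq2\Lambda\sqrt\nu+\frac{6u\nu}{\sqrt N}\leq\frac{\nu}{W^2}.
\]
A link is \emph{left over} if it lies neither in a large cell nor inside a
group.

A bundle is a part of at most $N$ large cells of its block. We choose
their port clusters from the bundle in rotation. Then a cluster lies in at
most $\lceil2MN/W\rceil\leq3MN/W$ ports in each block, and so in at most
$6M\nu/W^2$ ports altogether.

A \emph{task} is a large cell, a left-over link or a group. Its
\emph{base} is, respectively, its port, its two ends or the group itself.
A base has at most $2Mu$ clusters, and each cluster lies in the bases of
at most
\[
\tau=8M\nu/W^2
\]
tasks. Number the tasks $1,\ldots,t$. Clearly $3\leq t\leq\tau\nu$.

\begin{lem}\label{borrow}
There are small cells $C_1,\ldots,C_t$, with ports, such that the
following hold, with indices taken modulo $t$.
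\begin{enumerate}
\item[(i)] The first part of $C_j$ contains the base of task $j$ and the
port of $C_{j-1}$. These two sets and the port of $C_j$ are pairwise
disjoint.
\item[(ii)] No link lies in two small cells, and each link of a small cell
lies in a large cell.
\item[(iii)] The links of a large cell that lie in small cells form a
matching of size at most $p-2M$, whose ends avoid the port of that large
cell.
\end{enumerate}
\end{lem}
\begin{proof}
Take $t$ formal copies of $K_u(Q/u)$, each with a port. In the first part
of the $j$th copy, outside its port, choose two disjoint sets. Identify
one with the port of the previous copy. Fix a bijection from the other
onto the base of task $j$, and call its vertices \emph{fixed}. There is
room for these sets since $Q/u\geq p_1\geq7Mu$.

All other formal vertices are \emph{free}. Map them to clusters uniformly
and independently. Each free vertex lies in at most two copies, and so on
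at most $2Q$ formal edges. Every formal edge has a free end, and no two
formal edges have the same ends. The fixed neighbours of a free vertex all
belong to one copy, because a port vertex lies in the first part of the
next copy.

Call a link \emph{good} if it lies in a large cell and its ends avoid the
port of that cell. The number of links at a given cluster that are not
good is at most
\[
\frac{\nu}{W^2}+\frac{6M\nu}{W^2}\cdot uW+\frac{2M}{W}\,\nu
\leq\frac{9Mu}{W}\,\nu .
\]
In each large cell, partition the $uW$ clusters into at most $p-2M$ sets
of size at most $uw_0$. Two links of the cell, possibly equal,
\emph{conflict} if one of these sets contains an end of each. A link
conflicts with at most $2u^2w_0W$ links.

It suffices to avoid the following events:
\begin{enumerate}
\item[(1)] two vertices of one copy, not both fixed, have the same image;
\item[(2)] a formal edge is mapped to a link that is not good;
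\item[(3)] two different formal edges are mapped to conflicting links.
\end{enumerate}
Each event depends on at most four free vertices. By (L), it is enough to
show that the probabilities of the events involving a given free vertex
sum to at most $1/16$. Types (1) and (2) contribute at most $2Q/\nu$ and
$2Q\cdot9Mu/W$, respectively.

For type (3), fix a formal edge $e$. The expected number of formal edges
mapped to any given link is at most
\[
\frac{tQ^2}{2}\cdot\frac{2}{\nu^2}+\frac{2\tau Q}{\nu}
\leq\frac{24MQ^2}{W^2},
\]
where the two terms count edges with two free ends and with one free end.
By independence, the edges that share no free end with $e$ therefore
contribute at most $48Mu^2w_0Q^2/W$ in total.

At most $4Q$ edges $e'$ share a free end with $e$. Write $e=yx$ and
$e'=yx'$, where $y$ is free. The images of $x$ and $x'$ coincide with
probability at most $1/\nu$. If they differ, then they lie together in at
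most one block, and a conflict requires $y$ to be mapped into that block.
So $e'$ contributes at most $(\Lambda+1)/\nu$.

Altogether, the sum for one free vertex is at most
\[
2Q\left(\frac1\nu+\frac{9Mu}{W}+\frac{48Mu^2w_0Q^2}{W}
+\frac{4Q(\Lambda+1)}{\nu}\right)
\leq\frac{114Q^7}{W}+\frac{18Q^2\Lambda}{\nu}<\frac1{16}.\qedhere
\]
\end{proof}

Since an optimal sequence covers some pairs more than once, we now
specify an $s$-regular graph $X$ of surplus edges. From here on we identify
a group with the set of its symbols. For each group $A$ choose an
$s$-regular graph $X_A$ on $A$. If $\rho=1$, let $X_Z$ be edgeless. If
$\rho$ is even, let $X_Z$ consist of $s$ copies of a perfect matching on
$Z$. If $\rho\geq3$ is odd, then $s$ is even, and we let $X_Z$ consist of
$s/2$ copies of a cycle through $Z$. Put $X=X_Z+\sum_AX_A$.

\begin{lem}\label{tour}
For any choice of the graphs $X_A$, the graph $K_n+X$ is the graph of a
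single tour. This tour may be required to have as a window any given
sequence $\sq y$ of $2k$ distinct symbols of the first group.
\end{lem}
\begin{proof}
The graph $Y=K_Z+X_Z$ is edgeless or $2k$-regular. For each group $A$, put
$D_A=K_A+K_{A,Z}+X_A$, and add $Y$ to $D_A$ for the first group. Then
$K_n+X$ is the sum of the large cells, the left-over links and the graphs
$D_A$. Lemmas \ref{absorber} and \ref{group} provide an absorber for each
left-over link and each $D_A$. For the first group we take
$\sq s_1=\sq y$.

Take the small cells from Lemma \ref{borrow}. For every cell, take a model
decomposition from Lemma \ref{model}. For a large cell both gadgets are
the eraser. For $C_j$ they are the junction and the absorber of task $j$;
if that task is a large cell, both are the junction. We map each model
onto its cell by a part-preserving bijection, defined in three rounds.

First, the distinguished windows of a model are disjoint and contain at
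most $4kM$ vertices in all. We map these vertices into the port, which has
$4kM$ symbols in each part. This fixes the distinguished windows in all
cells.

Second, we select copies of gadgets, using a different layer outside
$1,\ldots,2M$ for each, and map their roots as follows.
\begin{itemize}
\item In a large cell, take an eraser for each link that lies in a small
cell. Map its two root sets onto the ends of that link.
\item In $C_j$, take a junction for each distinguished window of
$C_{j-1}$, and map its roots onto that window, in order. If task $j$ is a
large cell, do the same for the distinguished windows of that cell.
Otherwise, take the absorber of task $j$ and map its roots onto the
corresponding symbols of the base.
\end{itemize}
A large cell needs at most $p-2M$ layers, and a small cell needs at most
$4M+1\leq p_1-2M$. By Lemma \ref{borrow}, the images prescribed in one
cell are pairwise disjoint and avoid its port. By Lemma \ref{model}(ii),
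we may take all junctions of $C_j$ in one tour $T_j$.

Third, we extend each bijection arbitrarily within the parts.

We now have a family of tours in which the selected gadgets and the
distinguished windows are non-overlapping segments. Use every selected
eraser and absorber, as in Remark \ref{r2}. The erasers remove from the
large cells exactly the links of the small cells. The absorbers add the
left-over links and the graphs $D_A$. So the graphs of the tours now sum
to $K_n+X$, and $\sq y$ is a segment.

Finally, go through the junctions one by one. Whenever a junction and its
window lie in different current tours, merge these tours by Lemma
\ref{junction}. The other junctions, the other distinguished windows and
$\sq y$ are retained. Every tour of $C_{j-1}$, including $T_{j-1}$, ends
up merged with $T_j$. Every tour of a large cell ends up merged with some
$T_j$. Hence one tour remains.
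\end{proof}

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for every $k\geq1$ and every
$n\geq(2k)^C$,
\[
f_k(n)=nr+\max(0,k-s),
\]
where $r=\lceil(n-1)/2k\rceil$ and $s=2kr-(n-1)$.
\end{thm}
\begin{proof}
We recall the proof of (\ref{lower}). Let $x_1,\ldots,x_m$ be a shortest
$k$-radius sequence. Its first $k+1$ terms are distinct, for if $x_i=x_j$
with $i<j\leq k+1$, then $x_i$ could be deleted. A position is within
distance $k$ of at most $2k$ others, so every symbol occurs at least $r$
times. Position $i\leq k$ is within distance $k$ of only $k+i-1$ others.
If $i\leq k-s$, then $r$ occurrences of $x_i$ cover at most
$2kr-(k+1-i)<n-1$ pairs. So $x_i$ occurs at least $r+1$ times, which gives
(\ref{lower}).

For the upper bound, choose $C$ so that $n\geq(2k)^C$ implies
(\ref{large}); this is possible because $\Lambda$ is polynomial. Put
$s'=\min(s,k)$, and fix distinct symbols $y_1,\ldots,y_{2k}$ of the first
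group $A$. Let $H$ consist of the edges $y_iy_j$ with
\[
i\leq k,\qquad j>2k-s',\qquad j-i\leq k.
\]
This graph is bipartite with maximum degree at most $s$, so it is a union
of $s$ matchings. Extend each to a perfect matching on $A$, and let $X_A$
be their sum. For the other groups, take $s$ copies of a perfect matching.

Lemma \ref{tour} gives a tour with graph $K_n+X$ and window
$y_1,\ldots,y_{2k}$. Its length is $m=n(n-1+s)/2k=nr$. Write it as
$x_1,\ldots,x_m$, where $x_m=y_k$ and $x_1=y_{k+1}$. The graph of the
sequence
\[
x_1,\ldots,x_m,x_1,\ldots,x_{k-s'}
\]
contains $K_n+X-H$, and hence $K_n$. So this is a $k$-radius sequence of
length $nr+\max(0,k-s)$.
\end{proof}

\begin{cor}
For all $k$ and all $n\geq(2k)^C$,
\[
f_k(n)=\frac{1}{2k}n^2+\frac{s-1}{2k}n+\max(0,k-s).
\]
If moreover $2k$ divides $n-1$, then some cyclic sequence has every pair
of distinct symbols within distance $k$ exactly once.
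\end{cor}

\section{The case of a small alphabet}

We now show that the threshold in Theorem \ref{main} must be at least
quadratic in $k$. Throughout this section $n=2kr+1$, so $s=0$.

\begin{lem}\label{cyclic}
If $f_k(n)=nr+k$, then $K_n$ is the graph of a tour.
\end{lem}
\begin{proof}
Let $x_1,\ldots,x_m$ be a $k$-radius sequence with $m=nr+k$. As in the
proof of (\ref{lower}), its first $k$ terms are distinct symbols that occur
at least $r+1$ times. The same holds for its last $k$ terms. All symbols
occur at least $r$ times, so both ends consist of the same set $S$ of $k$
symbols, each occurring exactly $r+1$ times.

The number of pairs of positions within distance $k$ is
$km-\binom{k+1}{2}=\binom n2+\binom k2$. Hence the pairs in $S$ are
covered exactly twice, all other pairs are covered exactly once, and no
symbol is within distance $k$ of itself. If $x_i=x_{m-k+j}$ with
$1\leq i,j\leq k$, then counting the pairs at this symbol gives
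\[
2k(r+1)-(k+1-i)-j=(n-1)+(k-1),
\]
so $j=i$. Thus $x_1,\ldots,x_{m-k}$, read cyclically, is a tour with graph
$K_n$.
\end{proof}

\begin{thm}\label{small}
If $n\equiv1\pmod{2k}$ and $4k+1\leq n\leq k^2+1$, then $f_k(n)>nr+k$.
\end{thm}
\begin{proof}
Suppose not. By (\ref{lower}) and Lemma \ref{cyclic}, there is a tour
$x_0,\ldots,x_{m-1}$ with graph $K_n$. Here $m=nr$, and every symbol
occurs $r\geq2$ times.

The symbols $x_0,\ldots,x_k$ have $h=(k+1)(r-1)$ further occurrences. All
pairs of these symbols are already covered in positions $0,\ldots,k$. So
the further occurrences are at distance at least $k+1$ from each other and
from these positions. Therefore
\[
0\leq m-k-(k+1)(h+1)=(r-1)(n-1-k^2).
\]
This forces $n=k^2+1$, and the further occurrences must then be in
positions $k+i(k+1)$, $1\leq i\leq h$. The same argument places the
further occurrences of $x_1,\ldots,x_{k+1}$ in positions $k+1+i(k+1)$,
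$1\leq i\leq h$. These two sets of positions are disjoint. However, a
second occurrence of $x_1$ belongs to both, a contradiction.
\end{proof}

\begin{cor}
For every $k\geq2$, the bound \textup{(\ref{lower})} is strict for
$n=4k+1$.
\end{cor}
\begin{proof}
For $k\geq4$ apply Theorem \ref{small}. For $k=2,3$ the bound equals $20$
and $29$, whereas the computer searches reported in \cite{JLT} give
$f_2(9)=21$ and $f_3(13)\geq30$.
\end{proof}

\section{Conclusions}

Theorem \ref{main} replaces the asymptotic estimates for fixed $k$ by an
exact formula, valid in all residue classes of $n$ and for radii up to a
fixed power of $n$. Unlike the constructions in \cite{JLT}, the proof uses
the Local Lemma and does not describe the sequence explicitly.

Let $n_0(k)$ be the least integer such that (\ref{lower}) is an equality
for all $n\geq n_0(k)$. Theorems \ref{main} and \ref{small} give
\[
(k-1)^2<n_0(k)\leq\lceil(2k)^C\rceil\qquad(k\geq4).
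\]
We have not determined the true order of $n_0(k)$. The constant $C$ given
by our proof is very large, and we do not know whether $n_0(k)=O(k^2)$.

For larger radii, our results do not improve the estimates in
\cite{JLT,DL}. It would be interesting to decide whether
$f_k(n)=\frac{1}{2k}n^2+O(n)$ holds, with an absolute constant, for all
$k<n$.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon, J. Spencer, \emph{The Probabilistic Method}, 3rd
ed., Wiley, 2008.

\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo, D. Osthus,
Edge-decompositions of graphs with high minimum degree, Adv. Math. 288
(2016) 337--385.

\bibitem{Bl} S.R. Blackburn, The existence of $k$-radius sequences,
J. Combin. Theory Ser. A 119 (2012) 212--217.

\bibitem{BM} S.R. Blackburn, J.F. McKee, Constructing $k$-radius
sequences, Math. Comp. 81 (2012) 2439--2459.

\bibitem{BLR} A. Bondy, Z. Lonc, P. Rz\k{a}\.zewski, Constructing optimal
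$k$-radius sequences, SIAM J. Discrete Math. 30 (2016) 452--464.

\bibitem{CLTZ} Y.M. Chee, S. Ling, Y. Tan, X. Zhang, Universal cycles for
minimum coverings of pairs by triples, with applications to 2-radius
sequences, Math. Comp. 81 (2012) 585--603.

\bibitem{CH} A.G. Chetwynd, A.J.W. Hilton, Regular graphs of high degree
are 1-factorizable, Proc. London Math. Soc. 50 (1985) 193--206.

\bibitem{DL} M. D\k{e}bski, Z. Lonc, Sequences of large radius, European
J. Combin. 41 (2014) 197--204.

\bibitem{DLR} M. D\k{e}bski, Z. Lonc, P. Rz\k{a}\.zewski, Achromatic and
harmonious colorings of circulant graphs, J. Graph Theory 87 (2018)
18--34.

\bibitem{G} S.P. Ghosh, Consecutive storage of relevant records with
redundancy, Comm. ACM 18 (1975) 464--471.

\bibitem{GJKO} S. Glock, F. Joos, D. K\"uhn, D. Osthus, Euler tours in
hypergraphs, Combinatorica 40 (2020) 679--690.

\bibitem{GPRS} S. Glock, O. Parczyk, S. Rathke, T. Szab\'o, The maximum
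diameter of $d$-dimensional simplicial complexes, arXiv:2602.20890.

\bibitem{HS} A. Hajnal, E. Szemer\'edi, Proof of a conjecture of
P. Erd\H{o}s, in: Combinatorial Theory and its Applications II,
North-Holland, 1970, 601--623.

\bibitem{JL} J.W. Jaromczyk, Z. Lonc, Sequences of radius $k$: how to
fetch many huge objects into small memory for pairwise computations, in:
ISAAC 2004, Lecture Notes in Comput. Sci. 3341, 594--605.

\bibitem{JLT} J.W. Jaromczyk, Z. Lonc, M. Truszczy\'nski, Constructions of
asymptotically shortest $k$-radius sequences, J. Combin. Theory Ser. A 119
(2012) 731--746; arXiv:1105.0654.

\bibitem{PRS} O. Parczyk, S. Rathke, T. Szab\'o, The maximum diameter of
2-dimensional simplicial complexes, arXiv:2511.10144.

\bibitem{W} R.M. Wilson, Concerning the number of mutually orthogonal
Latin squares, Discrete Math. 9 (1974) 181--198.

\end{thebibliography}

\end{document}
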